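\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defini}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\begin{center}
{\LARGE\bf On Squashed Entanglement of\\[2mm] Bosonic Quasifree States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\noindent
We study the squashed entanglement of quasifree (Gaussian) states of
finitely many bosonic modes. Its definition is an infimum over arbitrary
quantum extensions. We prove that Gaussian extensions suffice, for any
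number of modes and parties, and we express the value as a minimum over
matrix valued measures on the unit interval. For a two-mode squeezed vacuum
sent through a pure loss channel the minimum is found in closed form: the
upper bound of Takeoka, Guha and Wilde is exact at every energy.
\bigskip
\hrule

\section{Introduction}

This paper is concerned with the squashed entanglement
\[
\Esq(\rho_{AB})=\tfrac12\inf I(A:B|E)
\]
of a quasifree state $\rho_{AB}$ of a CCR algebra with finitely many
degrees of freedom. The infimum runs over all extensions $\rho_{ABE}$, and
$E$ is an arbitrary quantum system. The problem is whether one may
restrict it to quasifree extensions. We show that the answer is yes.

Squashed entanglement was introduced by Christandl and Winter \cite{CW},
following Tucci \cite{Tucci}. See \cite{Yang} for several parties and
\cite{Sh1} for infinite dimensional systems. It is additive and it bounds
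the rate of secret key from above. It is hard to evaluate, because no bound
on the size of $E$ is available.

Earlier work on quasifree states goes in two directions.
(1) Particular quasifree extensions give upper bounds. Takeoka, Guha and
Wilde \cite{TGW} used a balanced beam splitter for the pure loss channel,
and noisy channels were treated in \cite{GEW} and \cite{DSW}.
(2) The conditional entropy power inequality gives lower bounds. For the
states $\rho_{\kappa,\nu}$ obtained by two-mode squeezing of a thermal mode
and a vacuum mode, De Palma \cite{DP} proved
\begin{equation}\label{eq:DP}
\log(2\kappa-1)\le \Esq(\rho_{\kappa,\nu})\le
g\big((\kappa-\tfrac12)\nu+\kappa-1\big)-g(\nu/2),
\end{equation}
where $g(x)=(x+1)\log(x+1)-x\log x$. The two sides meet in the limit of
infinite energy. To our knowledge the exact value was not known for any
mixed entangled two-mode quasifree state.

Two neighbouring problems have been solved. A log-determinant analogue, in
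which the extensions are Gaussian by definition, was evaluated in
\cite{LHAW}. For the entanglement of formation, the optimality of Gaussian
decompositions was proved recently by Adesso \cite{Adesso} for two modes and
by Gao and Adesso \cite{GA} in general. There the auxiliary system is
classical.

A standard route to Gaussian optimality is to rotate independent copies of
an optimizer and to apply a central limit theorem (\cite{Lieb}, \cite{GN},
and \cite{WGC} for entanglement measures). We follow this route. It meets
two obstacles here. An optimal extension need not exist, so the limit
theorem has to be uniform in $E$. Moreover, a weak limit theorem bounds a
conditional entropy from above only, while $I(A:B|E)$ contains conditional
entropies of both signs.

To pass them we borrow the method by which Matsui and Shimada \cite{MS}
classified the quasifree representations of $Sp(\infty)$. They double a
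quasifree state to a pure one as in \cite{AS}, identify the commutant by
modular theory, and get lower bounds on finite dimensional subspaces from the
norm inequality of the natural cone. We apply these steps to the
fluctuations of an arbitrary extension. After purification, an upper bound
for the commutant of $E$ is a lower bound for $E$. The modular operator
shows that the two bounds agree, and the norm inequality makes the argument
uniform.

Our main result is Theorem \ref{thm:main}. It states that quasifree
extensions suffice and gives a variational formula. Theorem \ref{thm:loss}
shows that the upper bound in \eqref{eq:DP} is an equality. For a general
state we do not solve the variational problem in closed form, but we reduce
it to a finite dimensional one with a controlled error.

The paper is arranged as follows. Section 2 collects facts on conditional
entropy. In Section 3 we attach a measure to each extension and recover
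quasifree extensions from it by doubling. Section 4 contains the uniform
estimate, and Section 5 the central limit theorem. The main theorem is
proved in Section 6. The last section treats the states $\rho_{\kappa,\nu}$.

\section{Quasifree States and Conditional Entropy}

Let $X$ be a system of $n$ modes. On $\HH_X=L^2(\R^n)$ we have canonical
operators $R_1,\dots,R_{2n}$ with
$[R_\alpha,R_\beta]=i\Omega_{\alpha\beta}$, where $\Omega$ is the standard
symplectic matrix. Put $R(z)=\sum z_\alpha R_\alpha$ for $z\in\C^{2n}$, and
$W(z)=e^{iR(z)}$ for real $z$. All Hilbert spaces are separable, states are
identified with density operators, and logarithms are natural.

\begin{defini}
\textit{The quasifree state with covariance $\gamma$ is given by
$\rho_X(W(z))=\exp(-\frac12z^T\gamma z)$, where $\gamma$ is real symmetric
and $\gamma+\frac i2\Omega\ge0$. An extension of $\rho_X$ is a state on
$\HH_X\otimes\HH_E$ with marginal $\rho_X$. It is called quasifree if $E$
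consists of finitely many modes and the state is quasifree.}
\end{defini}

Nonzero means can be removed by local unitaries, so we ignore them. We fix
$\rho_X$. Throughout, $0<p<1$ and $q=1-p$. For a function $M=(M_p)$ with
values in positive definite $2n\times2n$ matrices we put
\[
s(M):=n+\frac12\int_0^1\log\det M_p\,dp .
\]
If $A$ is a subset of the modes, $M_A$ is the corresponding principal block,
and $s(M_A)$ is formed with the number of modes of $A$.

Let $U_p=\gamma+\frac i2(p-q)\Omega$. If $\nu_j+\frac12$ are the symplectic
eigenvalues of $\gamma$, then $\det U_p=\prod_j(\nu_j+p)(\nu_j+q)$. Since
$\int_0^1\log(\nu+p)\,dp=g(\nu)-1$, the entropy of $\rho_X$ is
\begin{equation}\label{eq:entropy}
S(X)=\sum_j g(\nu_j)=s(U).
\end{equation}

The conditional entropy is $S(X|E):=S(X)-I(X:E)$, where $I(X:E)$ is the
relative entropy of $\rho_{XE}$ with respect to $\rho_X\otimes\rho_E$. When
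$X$ and $X'$ have finite entropy it is finite, additive on product states,
and satisfies
\begin{gather}
S(XX'|E)=S(X'|E)+S(X|X'E),\qquad S(X|EE')\le S(X|E),\label{eq:chain}\\
S(X|E)=-S(X|G)\quad\text{if the state of $XEG$ is pure}\label{eq:dual}
\end{gather}
(see \cite{Kuz} and \cite{Sh2}).

\begin{defini}
\textit{Divide the modes of $X$ among parties $A_1,\dots,A_k$ and put
\[
I(A_1:\dots:A_k|E):=\sum_{l=1}^kS(A_l|E)-S(X|E).
\]
The squashed entanglement $\Esq(\rho_X)$ is one half of the infimum of this
quantity over all extensions. $\Esq^{G}(\rho_X)$ is one half of the infimum
over quasifree extensions.}
\end{defini}

\begin{defini}
\textit{A matrix $\Sigma\ge0$ on $\C^{2n}\oplus\C^{2m}$ is a two-point
extension if its upper left block is $\gamma+\frac i2\Omega$ and its
off-diagonal blocks are real. We define $M_p(\Sigma)$ by
\[
z^*M_p(\Sigma)z:=\inf_{f\in\C^{2m}}
(z\oplus f)^*(p\Sigma+q\overline\Sigma)(z\oplus f).
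\]
We also put $\Sigma^\varepsilon:=\Sigma+0\oplus\frac\varepsilon2(1+i\Omega_m)$,
where $\Omega_m$ is the symplectic matrix of $m$ modes.}
\end{defini}

\begin{lm}\label{lm:schur}
\textit{Let $\Sigma$ be a two-point extension and $c=\|\gamma\|+\frac12$.}
\begin{enumerate}
\item \textit{$M_p(\Sigma)$ is concave in $p$, and}
\begin{equation}\label{eq:bounds}
c^{-1}pq\le M_p(\Sigma)\le c .
\end{equation}
\item \textit{If the imaginary part of the lower right block is
non-degenerate, then $\Sigma$ is the two-point matrix of a quasifree
extension, up to a real change of the last $2m$ coordinates. For this
extension $S(A|E)=s(M(\Sigma)_A)$ for every subset $A$ of the modes of $X$.}
\item \textit{Part} (2) \textit{applies to $\Sigma^\varepsilon$ for all
small $\varepsilon>0$, and $M_p(\Sigma^\varepsilon)\downarrow M_p(\Sigma)$
as $\varepsilon\downarrow0$.}
\end{enumerate}
\end{lm}
\begin{proof}
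(1) An infimum of affine functions is concave, and $f=0$ gives
$M_p\le U_p\le c$. For $x=z\oplus f$ and $y=w\oplus0$ we have
$y^*\Sigma x-y^*\overline\Sigma x=iw^*\Omega z$. By the Schwarz inequality,
\[
|w^*\Omega z|^2\le x^*(p\Sigma+q\overline\Sigma)x\cdot\frac{w^*U_qw}{pq}.
\]
Take $w=\Omega z$.

(2) Choose a symplectic basis for the last $2m$ coordinates. Then apply
\eqref{eq:entropy} to $AE$ and to $E$, and use Schur's determinant formula.

(3) The determinant of the imaginary part is a nonzero polynomial in
$\varepsilon$. The limit is an exchange of two infima.
\end{proof}

By dominated convergence, $s$ is continuous under pointwise convergence of
functions satisfying \eqref{eq:bounds}. We use this without further comment.

\begin{lm}\label{lm:kosaki}
\textit{Let $\varphi$ be a quasifree extension of $\rho_X$ by a system $F$
with Weyl operators $W_F(f)$. Let $\varphi_N$ be extensions of $\rho_X$ by
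systems $F_N$, and let $v_N(f)$ be bounded operators on $F_N$ with
$v_N(0)=1$ and $v_N(f)^*=v_N(-f)$. Suppose that
\[
\varphi_N\big(W(z)\otimes v_N(f)v_N(f')\big)\to
\varphi\big(W(z)\otimes W_F(f)W_F(f')\big)
\]
for all $z,f,f'$. Then $\limsup_N S(X|F_N)\le S(X|F)$.}
\end{lm}
\begin{proof}
Kosaki's formula \cite{Kosaki} says that the relative entropy of normal
states $\alpha,\beta$ of a von Neumann algebra equals
\[
\sup_{r\in\mathbf N}\ \sup_x\Big\{\log r-\int_{1/r}^\infty
\Big[\alpha\big((1-x_t)^*(1-x_t)\big)+t^{-1}\beta(x_tx_t^*)\Big]
\frac{dt}t\Big\}.
\]
Here $x$ runs over step functions with finitely many values, equal to $1$
for large $t$. The values may be restricted to any strong* dense subspace
containing $1$.

Apply this to $I(X:F)$ with the span of the operators $W(z)\otimes W_F(f)$.
Fix $r$ and $x$, and replace each $W_F(f)$ occurring in $x$ by $v_N(f)$.
This gives a trial function for $I(X:F_N)$, whose value converges to that of
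$x$ by hypothesis. Hence $\liminf I(X:F_N)\ge I(X:F)$.
\end{proof}

\section{Doubling and Modular Measures}

\begin{defini}
\textit{$\MM(\gamma)$ is the set of measures $\mu$ on $[0,1]$, with values
in positive semi-definite $2n\times2n$ matrices, such that
\[
d\mu(1-t)=d\overline\mu(t),\qquad \int t\,d\mu(t)=\gamma+\tfrac i2\Omega .
\]
For such a measure we put}
\[
M^\mu_p:=\int\frac{pq\,(2t-1)^2}{p(1-t)+qt}\,d\mu(t).
\]
\end{defini}

Every $\mu\in\MM(\gamma)$ has total mass $2\gamma$. Thus $\MM(\gamma)$ is
weakly compact, and $\mu\mapsto M_p^\mu$ is continuous for each $p$.

\begin{lm}\label{lm:doubling}
\textit{Let $\mu\in\MM(\gamma)$. Then $M^\mu$ is concave in $p$ and
satisfies \eqref{eq:bounds}. There is a sequence of quasifree extensions
along which $S(A|E)\to s(M^\mu_A)$ for every subset $A$ of the modes.}
\end{lm}
\begin{proof}
Let $\mathcal K=C([0,1],\C^{2n})$, with the conjugation
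$(\Gamma h)(t)=\overline{h(1-t)}$. Write $\|h\|_\mu^2=\int h^*d\mu\,h$. On
$\C^{2n}\oplus\mathcal K$ consider the positive form
\[
P(z\oplus h)=\big\|\sqrt t\,z+\sqrt{1-t}\,h\big\|_\mu^2 .
\]
This is the doubled form $P_S$ of \cite{AS} and \cite[Section 2]{MS}, with
$S$ the multiplication by $t$. The symmetry of $\mu$ gives
$P(\bar z\oplus\Gamma h)=\|\sqrt{1-t}\,z+\sqrt t\,h\|_\mu^2$. It also shows
that the inner product of $z\oplus0$ and $0\oplus h$ is real when $z$ is
real and $\Gamma h=h$.

Choose $h_1,h_2,\dots$, fixed by $\Gamma$, with dense complex span in
$\mathcal K$. The Gram matrix $\Sigma_m$ of the standard basis of $\C^{2n}$
and $h_1,\dots,h_{2m}$ is a two-point extension. As $m\to\infty$,
$z^*M_p(\Sigma_m)z$ decreases to
\[
\inf_{h\in\mathcal K}\ p\big\|\sqrt t\,z+\sqrt{1-t}\,h\big\|_\mu^2
+q\big\|\sqrt{1-t}\,z+\sqrt t\,h\big\|_\mu^2 .
\]
Completing the square, we find the minimizer
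$h=-\sqrt{t(1-t)}\,z/(p(1-t)+qt)$ and the value $z^*M_p^\mu z$. Now apply
Lemma \ref{lm:schur} to $\Sigma_m^{\varepsilon_m}$ with
$\varepsilon_m\to0$ sufficiently fast.
\end{proof}

Next let $\rho$ be an arbitrary extension. We may assume that $\rho_E$ is
faithful. Take a purification $\psi$ on $XEG$, and let $\omega$ be its
marginal on $XG$. Choose an orthonormal eigenbasis $|i\rangle$ of $\omega$,
with eigenvalues $\lambda_i\ge0$. Then
\[
\psi=\sum_{\lambda_i>0}\sqrt{\lambda_i}\,|i\rangle\otimes e_i
\]
for an orthonormal basis $(e_i)$ of $\HH_E$. Below, $(i,j)$ runs over the
pairs with $\lambda_i+\lambda_j>0$.

For an operator $T$ on $XG$ put $T_{ij}=\langle i|T|j\rangle$. This makes
sense for $T=R(z)$, as the second moments are finite. For an operator $Y$ on
$E$ put $Y^{ij}=\langle e_j,Ye_i\rangle$, and $Y^{ij}=0$ if
$\lambda_i\lambda_j=0$. We use the seminorms
\[
\|Z\|_p^2:=p\|Z\psi\|^2+q\|Z^*\psi\|^2 .
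\]
In the Schmidt basis,
\begin{equation}\label{eq:norm}
\|T-Y\|_p^2=\sum_{i,j}p\big|\sqrt{\lambda_j}T_{ij}-\sqrt{\lambda_i}Y^{ij}\big|^2
+q\big|\sqrt{\lambda_i}T_{ij}-\sqrt{\lambda_j}Y^{ij}\big|^2 .
\end{equation}
We extend the notation $T\psi$, $T^*\psi$, $Y\psi$, $Y^*\psi$ to all
matrices of finite seminorm. Define a matrix $\Pi_pT$ on $E$ and a matrix
$\Lambda_pT$ on $XG$ by
\[
(\Pi_pT)^{ij}=\frac{\sqrt{\lambda_i\lambda_j}}{p\lambda_i+q\lambda_j}\,T_{ij},
\qquad
(\Lambda_pT)_{ij}=\frac{\lambda_j-\lambda_i}{p\lambda_i+q\lambda_j}\,T_{ij}.
\]
Both multipliers depend only on $\lambda_i/\lambda_j$, that is, on the
modular operator of $\psi$. Finally put
\[
\langle[T^*,T']\rangle:=\langle T\psi,T'\psi\rangle
-\langle T'^*\psi,T^*\psi\rangle
=\sum_{i,j}(\lambda_j-\lambda_i)\overline{T_{ij}}\,T'_{ij}.
\]

\begin{defini}
\textit{The modular measure $\mu_\rho$ of the extension $\rho$ is given by}
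\[
z^*\mu_\rho z=\sum_{i,j}(\lambda_i+\lambda_j)\,|R(z)_{ij}|^2\,
\delta_{\lambda_j/(\lambda_i+\lambda_j)} .
\]
\end{defini}

\begin{lm}\label{lm:modular}
\begin{enumerate}
\item \textit{$\Pi_pT$ is the orthogonal projection of $T$, for
$\|\cdot\|_p$, onto the completion of $B(\HH_E)$. Moreover}
\begin{equation}\label{eq:tomita}
(T-\Pi_pT)\psi=q(\Lambda_pT)\psi,\qquad
(T-\Pi_pT)^*\psi=-p(\Lambda_pT)^*\psi ,
\end{equation}
\textit{and $\|\Lambda_pT\|_q^2=(pq)^{-1}\|T-\Pi_pT\|_p^2$.}
\item \textit{$\mu_\rho\in\MM(\gamma)$, and $M=M^{\mu_\rho}$ satisfies}
\begin{gather}
z^*M_pz=\|R(z)-\Pi_pR(z)\|_p^2=\inf_{Y\in B(\HH_E)}\|R(z)-Y\|_p^2,
\label{eq:K}\\
\|\Lambda_pR(w)\|_q^2=\frac{w^*M_pw}{pq},\qquad
\langle[R(z)^*,\Lambda_pR(w)]\rangle=\frac{z^*M_pw}{pq}.\label{eq:score}
\end{gather}
\end{enumerate}
\end{lm}
\begin{proof}
(1) Minimize each term of \eqref{eq:norm} over $Y^{ij}$. The minimizer is
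$(\Pi_pT)^{ij}$, and substituting it gives \eqref{eq:tomita}. The minimum of
the term is
$pq(\lambda_i-\lambda_j)^2|T_{ij}|^2/(p\lambda_i+q\lambda_j)$.

(2) The symmetry of $\mu_\rho$ follows from $R(\bar z)=R(z)^*$. Also
$\int t\,z^*d\mu_\rho z=\|R(z)\psi\|^2=z^*(\gamma+\frac i2\Omega)z$.
Summing the minima above gives \eqref{eq:K}. The first identity in
\eqref{eq:score} follows from (1). The second is the polarized form of the
same sum.
\end{proof}

The quantity \eqref{eq:K} is a skew information of $\omega$ of the type
studied by Hansen \cite{Hansen}. Equation \eqref{eq:tomita} says that the
error made by the best approximation in $B(\HH_E)$ is reproduced by an
element of the commutant.

\section{Bounded Approximation in the Commutant}

The matrices $\Pi_pR_\alpha$ and $\Lambda_pR_\alpha$ need not be bounded
operators. We approximate them with bounds that do not depend on the
extension. Part (2) below is a quantitative relative of the commutation
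theorem for ultraproducts (\cite{Raynaud}, \cite{AH}).

\begin{lm}\label{lm:bounded}
\textit{Given $p$ and $\varepsilon>0$, there are $L<\infty$ and a finite
rank projection $Q$ on $\HH_X$, depending only on $p,\varepsilon,\gamma$,
such that the following hold for every extension and every $\alpha$.}
\begin{enumerate}
\item \textit{There is $Y\in B(\HH_E)$ with $\|Y\|\le L$ and
$\|Y-\Pi_pR_\alpha\|_p\le\varepsilon$.}
\item \textit{There is $K\in B(\HH_X\otimes\HH_G)$ with $K=QKQ$,
$\|K\|\le L$ and $\|K-\Lambda_pR_\alpha\|_q\le\varepsilon$.}
\end{enumerate}
\end{lm}
\begin{proof}
Choose a bounded real function $T$ of $R_\alpha$ with $\|R_\alpha-T\|_p$
small. This choice involves only $\rho_X$. By Lemma \ref{lm:modular} (1) it
suffices to approximate $\Pi_pT$ and $\Lambda_pT$. The implied constants
below depend only on $p$ and $\|T\|$.

For a Schwartz function $\chi(x)=\int\check\chi(\tau)e^{i\tau x}d\tau$ put
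\[
\chi[T]=\int\check\chi(\tau)\,\omega^{i\tau}T\omega^{-i\tau}\,d\tau ,
\]
with $\omega^{i\tau}=0$ on $\ker\omega$. Its entries are
$\chi(\log(\lambda_i/\lambda_j))T_{ij}$, and zero if $\lambda_i\lambda_j=0$.
The map $T\mapsto\chi[T]$ has norm at most $\|\check\chi\|_1$, both for the
operator norm and for the trace norm.

(1) $\Pi_pT$ is the transpose of $\chi[T]$ for
$\chi(x)=(pe^{x/2}+qe^{-x/2})^{-1}$. Hence $\|\Pi_pT\|=O(1)$, and we take
$Y=\Pi_pT$.

(2) Let $\chi_\delta(x)=e^{-\delta x^2}$, $T_0=\chi_\delta[T]$ and
$D=T-T_0$. Then $\|D\|\le2\|T\|$. We have
$\Lambda_pT_0=(\ell\chi_\delta)[T]$ with $\ell(x)=(1-e^x)/(pe^x+q)$. So the
operator norm of $\Lambda_pT_0$ is bounded in terms of $\delta,p,\|T\|$.

To treat $D$, observe that
\[
\omega^{1/2}D\omega^{1/2}=h_\delta[T\omega+\omega T],\qquad
h_\delta(x)=\frac{1-\chi_\delta(x)}{2\cosh(x/2)} .
\]
As $\delta\to0$, $h_\delta\to0$ in the Schwartz space. Therefore
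\[
\|\omega^{1/2}D\omega^{1/2}\|_1\le\eta:=2\|T\|\,\|\check h_\delta\|_1\to0,
\]
where $\eta$ is independent of the extension.

Let $\omega'=D\omega D^*$, and let $e$ be the projection onto the positive
part of $\omega-\omega'$. The Powers--St{\o}rmer inequality \cite{PS} states
that $\|\omega-\omega'\|_1\ge\Tr(\omega^{1/2}-\omega'^{1/2})^2$. It is the
type I case of the natural cone inequality used in \cite[Section 7]{MS}. It
gives
\begin{align*}
\|(1-e)\psi\|^2+\|eD\psi\|^2
&=\tfrac12\big(\Tr\omega+\Tr\omega'-\|\omega-\omega'\|_1\big)\\
&\le\Tr\omega^{1/2}\omega'^{1/2}
\le\|\omega^{1/2}\omega'^{1/2}\|_1
=\|\omega^{1/2}D\omega^{1/2}\|_1\le\eta .
\end{align*}
Put $K_1=q^{-1}(1-e)D-p^{-1}eD$. Then $\|K_1\|=O(1)$ and
\[
K_1\psi=q^{-1}D\psi+O(\sqrt\eta),\qquad
K_1^*\psi=-p^{-1}D^*\psi+O(\sqrt\eta).
\]
On the other hand
\[
\|\Pi_pD\|_p^2=\sum_{i,j}\frac{\lambda_i\lambda_j|D_{ij}|^2}{p\lambda_i+q\lambda_j}
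\le\frac{\Tr(D^*\omega^{1/2}D\omega^{1/2})}{2\sqrt{pq}}=O(\eta).
\]
Comparing with \eqref{eq:tomita}, we obtain
$\|K_1-\Lambda_pD\|_q=O(\sqrt\eta)$. Fix $\delta$ small and put
$K_2=\Lambda_pT_0+K_1$. Then $\|K_2-\Lambda_pT\|_q$ is small, and $\|K_2\|$
is bounded by a constant $L$ independent of the extension.

It remains to compress. Since $\Pi_pT$ commutes with $Q$, \eqref{eq:tomita}
gives
\[
q\|(1-Q)(\Lambda_pT)\psi\|\le\|(1-Q)T\psi\|+\|\Pi_pT\|\,\|(1-Q)\psi\| .
\]
The two vector norms on the right depend only on $\rho_X$ and tend to $0$ as
$Q\uparrow1$. For $K=QK_2Q$ we have
\[
\|(K-\Lambda_pT)\psi\|\le L\|(1-Q)\psi\|+\|(K_2-\Lambda_pT)\psi\|
+\|(1-Q)(\Lambda_pT)\psi\| .
\]
The same estimates hold for the adjoints, with $p$ in place of $q$. A large
$Q$ therefore does the job.
\end{proof}

\section{Central Limit of Conditional Entropy}

In this section $\rho_N$ is an arbitrary sequence of extensions of $\rho_X$
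by systems $E_N$. Let $\psi_N$ be a purification on $XE_NG_N$, and put
$\Psi_N=\psi_N^{\otimes N}$. Rotate the $N$ copies of $X$ by a real
orthogonal $N\times N$ matrix whose first row is $N^{-1/2}(1,\dots,1)$. This
gives new systems $\tilde X_1,\dots,\tilde X_N$. Their joint state is again
$\rho_X^{\otimes N}$, because $\rho_X$ is quasifree. The Weyl operators of
$\tilde X_1$ are $\tilde W(z)=W(z/\sqrt N)^{\otimes N}$. Limits in the next
two lemmas may be taken along a subsequence.

\begin{defini}
\textit{A sequence $T=(T_N)$ of self-adjoint operators on $XE_NG_N$ is
admissible if $\sup\|T_N\|<\infty$, $\langle\psi_N,T_N\psi_N\rangle=0$, and
$\|(W(z/\sqrt N)-1)T_N\psi_N\|\to0$ for every real $z$.}
\end{defini}

The following is the central limit theorem of \cite{GVV}, adapted to a
triangular array. We drop the index $N$ from the operators.

\begin{lm}\label{lm:clt}
\textit{Let each of $Z_1,\dots,Z_r$ be admissible or equal to some $R(z)$
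with $z$ real. Suppose that
$\sigma_{jl}=\lim\langle Z_j\psi_N,Z_l\psi_N\rangle$ exists for all $j,l$,
and put $u_j=e^{iZ_j/\sqrt N}$. Then}
\[
\langle\Psi_N,(u_1\cdots u_r)^{\otimes N}\Psi_N\rangle\to
\exp\Big(-\frac12\sum_j\sigma_{jj}-\sum_{j<l}\sigma_{jl}\Big).
\]
\end{lm}
\begin{proof}
The norms $\|Z_j^2\psi_N\|$ are bounded. Hence
\begin{gather*}
(u_j^{\pm1}-1)\psi_N=\pm iN^{-1/2}Z_j\psi_N+O(N^{-1}),\\
\langle\psi_N,(u_j-1)\psi_N\rangle=-\sigma_{jj}/(2N)+o(N^{-1}).
\end{gather*}
Moreover $\|(u_j-1)Z_l\psi_N\|\to0$ for all $j,l$. This is clear if $Z_j$ is
bounded. If $Z_j=R(z)$, it is the definition of admissibility, or else a
statement about the fixed state $\rho_X$. Now use the identity
\[
u_1\cdots u_r-1=\sum_j(u_j-1)+\sum_{j<l}(u_j-1)u_{j+1}\cdots u_{l-1}(u_l-1).
\]
The term with indices $j<l$ has expectation $-\sigma_{jl}/N+o(N^{-1})$ in
$\psi_N$. Take the $N$-th power of the total expectation.
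\end{proof}

\begin{lm}\label{lm:oneside}
\textit{Let $T_1,\dots,T_{2m}$ be admissible and let
$\zeta_1,\dots,\zeta_{2m}\in\R^{2n}$. Suppose that the Gram matrix of the
vectors $R_\alpha\psi_N$ and $(T_l+R(\zeta_l))\psi_N$ converges to a
two-point extension $\Sigma$.}
\begin{enumerate}
\item \textit{If all $T_l$ act on $E_N$ and all $\zeta_l=0$, then
$\limsup S(\tilde X_1|E_N^{\otimes N})\le s(M(\Sigma))$.}
\item \textit{If all $T_l$ act on $XG_N$, then
$\limsup S(\tilde X_1|\tilde X_2\cdots\tilde X_NG_N^{\otimes N})\le s(M(\Sigma))$.}
\end{enumerate}
\end{lm}
\begin{proof}
For $f\in\R^{2m}$ put $T(f)=\sum f_lT_l$, $\zeta(f)=\sum f_l\zeta_l$ and
\[
u_N(f)=\Big(W\Big(\frac{\zeta(f)}{2\sqrt N}\Big)\,e^{iT(f)/\sqrt N}\,
W\Big(\frac{\zeta(f)}{2\sqrt N}\Big)\Big)^{\otimes N}.
\]
Then $u_N(f)^*=u_N(-f)$. By Lemma \ref{lm:clt}, the expectation of any word
in the $\tilde W(z)$ and $u_N(f)$ converges to that of the same word in Weyl
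operators, in the quasifree state with two-point matrix $\Sigma$. The
off-diagonal blocks of $\Sigma$ are real, so
\begin{equation}\label{eq:comm}
\|[u_N(f),\tilde W(z)]\Psi_N\|\to0 .
\end{equation}

In case (1) put $v_N(f)=u_N(f)$. In case (2) let $e_{jk}$, $j,k\ge0$, be the
matrix units of $\tilde X_1$ in a Hermite basis, and put
\[
v_N(f)=\sum_ke_{k0}\,u_N(f)\,e_{0k}.
\]
This is a contraction on $\tilde X_2\cdots\tilde X_NG_N^{\otimes N}$, with
$v_N(0)=1$ and $v_N(f)^*=v_N(-f)$. We claim that
$\|(v_N(f)-u_N(f))\Psi_N\|\to0$.

Each $e_{jk}$ is an integral of the $\tilde W(z)$ against a fixed integrable
function. So \eqref{eq:comm} gives $\|[u_N(f),e_{jk}]\Psi_N\|\to0$. With
$Q_r=\sum_{k\le r}e_{kk}$ it follows that
\[
v_N(f)Q_r\Psi_N=\sum_{k\le r}e_{k0}u_N(f)e_{0k}\Psi_N
=Q_ru_N(f)\Psi_N+o(1)=u_N(f)Q_r\Psi_N+o(1).
\]
The norm $\|(1-Q_r)\Psi_N\|$ does not depend on $N$ and tends to $0$ as
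$r\to\infty$. This proves the claim.

In both cases, adjoin $m$ independent vacuum modes to the conditioning
system, which does not change the conditional entropy. Multiply $v_N(f)$ by
their Weyl operator at $\sqrt\varepsilon f$. The resulting operators satisfy
the hypothesis of Lemma \ref{lm:kosaki} for the quasifree extension given by
$\Sigma^\varepsilon$. By Lemma \ref{lm:schur} the upper limit is at most
$s(M(\Sigma^\varepsilon))$. Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:clt}
\textit{For every sequence of extensions $\rho_N$,}
\[
S(\tilde X_1|E_N^{\otimes N})-s\big(M^{\mu_{\rho_N}}\big)\to0 .
\]
\end{prop}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along
which the assertion holds. We may thus assume that $\mu_{\rho_N}\to\mu$
weakly. Put $M=M^\mu$. We must prove that
$S(\tilde X_1|E_N^{\otimes N})\to s(M)$.

For rational $p$, for $r\in\mathbf N$ and for each $\alpha$, take operators
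$Y_N^{p,r,\alpha}$ and $K_N^{p,r,\alpha}$ from Lemma \ref{lm:bounded} with
$\varepsilon=1/r$. Subtract their expectations. This does not increase the
errors, since $\Pi_pR_\alpha$ and $\Lambda_pR_\alpha$ have expectation zero.
The real and imaginary parts of the resulting sequences are admissible.
Indeed, $Y_N$ commutes with $W(z/\sqrt N)$, and for $K_N$ we have
$\|(W(z/\sqrt N)-1)Q\|\to0$. There are countably many such sequences. By a
diagonal argument we may assume that all inner products among their vectors
$T\psi_N$ and the vectors $R_\alpha\psi_N$ converge.

(i) \emph{The upper bound.} List the real and imaginary parts of the
$Y_N^{p,r,\alpha}$ as $T_1,T_2,\dots$. The first $2m$ of them, with
$\zeta_l=0$, give a two-point extension $\Sigma_m$. The functions
$M(\Sigma_m)$ decrease to a concave function $M'$.

For rational $p$, use $\sum_\alpha z_\alpha Y_N^{p,r,\alpha}$ as a trial
element in the definition of $M_p(\Sigma_m)$, with $m$ large. By
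\eqref{eq:K} we get $z^*M'_pz\le z^*M_pz+O(1/r)$. Hence $M'_p\le M_p$ for
rational $p$, and for all $p$ by continuity. Lemma \ref{lm:oneside} (1) now
gives
\[
\limsup S(\tilde X_1|E_N^{\otimes N})\le\lim_ms(M(\Sigma_m))=s(M')\le s(M).
\]

(ii) \emph{The lower bound.} This time list the real and imaginary parts of
the $K_N^{p,r,\alpha}$ as $T_1,T_2,\dots$. Since $\Omega$ is invertible,
there is a unique $\zeta_l\in\R^{2n}$ such that
\[
\lim\langle[R(z)^*,T_l+R(\zeta_l)]\rangle=0\quad\text{for all }z .
\]
The first $2m$ of these operators again give a two-point extension
$\Sigma_m$, and $M(\Sigma_m)$ decreases to a concave function $M''$.

Let $p$ be rational and $w\in\C^{2n}$. Write
$K_N=\sum_\alpha w_\alpha K_N^{p,r,\alpha}=\sum_lf_lT_l$, a finite sum with
complex coefficients independent of $N$. Put $u_r=-\sum_lf_l\zeta_l$. Then
\[
R(u_r)+\sum_lf_l\big(T_l+R(\zeta_l)\big)=K_N .
\]
Therefore, by \eqref{eq:score},
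\begin{gather*}
u_r^*M''_qu_r\le\lim\|K_N\|_q^2=\frac{w^*M_pw}{pq}+O(1/r),\\
iz^*\Omega u_r=\lim\langle[R(z)^*,K_N]\rangle=\frac{z^*M_pw}{pq}+O(1/r).
\end{gather*}
Given $u\in\C^{2n}$, choose $w=ipq\,M_p^{-1}\Omega u$. Then $u_r\to u$ as
$r\to\infty$, and we obtain
\[
M''_q\le pq\,\Omega^TM_p^{-1}\Omega .
\]
This extends to all $p$ by continuity. As $\int_0^1\log(pq)\,dp=-2$, it
follows that
\[
s(M'')\le n-2n-\frac12\int_0^1\log\det M_p\,dp=-s(M).
\]
By Lemma \ref{lm:oneside} (2),
$\limsup S(\tilde X_1|\tilde X_2\cdots\tilde X_NG_N^{\otimes N})\le-s(M)$.
Since $\Psi_N$ is pure, \eqref{eq:dual} turns this into
$\liminf S(\tilde X_1|E_N^{\otimes N})\ge s(M)$.
\end{proof}

\section{Squashed Entanglement of Quasifree States}

Let $X=A_1\cdots A_k$. For $\mu\in\MM(\gamma)$ put
\[
\mathcal J(\mu):=\sum_{l=1}^ks(M^\mu_{A_l})-s(M^\mu)
=\frac12\int_0^1\log\frac{\prod_l\det(M^\mu_p)_{A_l}}{\det M^\mu_p}\,dp .
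\]
This is a continuous function on the compact set $\MM(\gamma)$, so it has a
minimum. We can now state the main result.

\begin{thm}\label{thm:main}
\textit{Let $\rho_X$ be a quasifree state of finitely many modes with
covariance $\gamma$, divided among any number of parties. Then}
\[
\Esq(\rho_X)=\Esq^G(\rho_X)=\frac12\min_{\mu\in\MM(\gamma)}\mathcal J(\mu).
\]
\end{thm}

The theorem is the combination of the next two lemmas.

\begin{lm}[Upper bound]\label{lm:upper}
$2\Esq(\rho_X)\le2\Esq^G(\rho_X)\le\mathcal J(\mu)$ \textit{for all}
$\mu\in\MM(\gamma)$.
\end{lm}
\begin{proof}
Use the quasifree extensions of Lemma \ref{lm:doubling}.
\end{proof}

\begin{lm}[Lower bound]\label{lm:lower}
\textit{Let $\rho_N$ be extensions with
\[
I(A_1:\dots:A_k|E_N)\le2\Esq(\rho_X)+N^{-2}.
\]
Then $\mathcal J(\mu_{\rho_N})\to2\Esq(\rho_X)$.}
\end{lm}
\begin{proof}
Abbreviate $I(A_1:\dots:A_k|E)$ to $\mathcal I(X|E)$. Let $X'$ be another
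system shared by the same parties, with parts $A'_l$. By \eqref{eq:chain},
\[
S(A_lA_l'|E)\ge S(A_l'|E)+S(A_l|X'E).
\]
Summing over $l$ and using the chain rule for $S(XX'|E)$, we get
\[
\mathcal I(XX'|E)\ge\mathcal I(X'|E)+\mathcal I(X|X'E).
\]
The rotation of Section 5 is a product of unitaries, one for each party, so
it does not change $\mathcal I$. By additivity and induction,
\[
N\,\mathcal I(X|E_N)
=\mathcal I(\tilde X_1\cdots\tilde X_N|E_N^{\otimes N})
\ge\sum_{j=1}^N
\mathcal I(\tilde X_j|\tilde X_1\cdots\tilde X_{j-1}E_N^{\otimes N}).
\]
Each $\tilde X_j$ is in the state $\rho_X$. So every term on the right is at
least $2\Esq(\rho_X)$, and hence
\[
2\Esq(\rho_X)\le\mathcal I(\tilde X_1|E_N^{\otimes N})\le2\Esq(\rho_X)+N^{-1}.
\]
Apply Proposition \ref{prop:clt} to $X$ and to each $A_l$. By \eqref{eq:K},
the matrix function belonging to the marginal on $A_lE_N$ is the block
$M^{\mu_{\rho_N}}_{A_l}$. We conclude that
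$\mathcal I(\tilde X_1|E_N^{\otimes N})-\mathcal J(\mu_{\rho_N})\to0$.
\end{proof}

The theorem does not assert that an extension with finitely many modes
attains the infimum. It does reduce the evaluation of $\Esq$, to any
accuracy, to a finite dimensional problem.

\begin{cor}
\textit{For $J\ge2$ let $\MM_J(\gamma)$ be the set of $\mu\in\MM(\gamma)$
supported on $\{0,1/J,\dots,1\}$. There is $C$, depending only on $n$ and
$\|\gamma\|$, such that}
\[
0\le\frac12\min_{\MM_J(\gamma)}\mathcal J-\Esq(\rho_X)\le CJ^{-2/3}\log J .
\]
\end{cor}
\begin{proof}
Take a minimizer $\mu\in\MM(\gamma)$. Split the mass at each $t$ between the
two adjacent grid points, keeping the barycentre. This gives
$\mu'\in\MM_J(\gamma)$. The kernel defining $M_p^\mu$ has second derivative
$2pq\,(p(1-t)+qt)^{-3}\le2(pq)^{-2}$ in $t$. Hence
$\|M_p^{\mu'}-M_p^\mu\|=O(J^{-2}(pq)^{-2})$. By \eqref{eq:bounds} the
integrands of $\mathcal J(\mu')$ and $\mathcal J(\mu)$ differ by
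$O(J^{-2}(pq)^{-3})$, and also by $O(1+|\log pq|)$. Use the first bound
where $\min(p,q)\ge J^{-2/3}$ and the second elsewhere.
\end{proof}

\section{The Pure Loss States}

Let $c_0,c_1$ be the annihilation operators of two independent modes. The
first is in the vacuum, and the second is thermal with mean photon number
$\nu\ge0$. For $\kappa\ge1$ let $\rho_{\kappa,\nu}$ be the state of the
modes $A,B$ with annihilation operators
\begin{equation}\label{eq:ab}
a=\sqrt\kappa\,c_1+\sqrt{\kappa-1}\,c_0^*,\qquad
b=\sqrt\kappa\,c_0+\sqrt{\kappa-1}\,c_1^* .
\end{equation}

\begin{thm}\label{thm:loss}
$\Esq(\rho_{\kappa,\nu})=g(\nu')-g(\nu/2)$, \textit{where}
$\nu'=(\kappa-\frac12)\nu+\kappa-1$.
\end{thm}
\begin{proof}
The inequality $\le$ is the known upper bound in \eqref{eq:DP}. It comes
from sending the purifying mode through a balanced beam splitter. We prove
the converse.

(i) \emph{Reduction to one scalar function.} Write $\C^4=V_+\oplus V_-$,
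where $R(V_+)$ is spanned by $a,b^*$, or equally by $c_1,c_0^*$, and
$V_-=\overline{V_+}$. The local rotation $a\mapsto ia$, $b\mapsto-ib$
preserves $\rho_{\kappa,\nu}$ and acts on $V_\pm$ as $\pm i$.

Given an extension, apply this rotation with probability $\frac12$ and
record the choice in a classical bit added to $E$. The value of $I(A:B|E)$
does not change. In \eqref{eq:K} the operator $Y$ may be taken diagonal in
the bit. So $M_p$ is replaced by the average of $M_p$ and its rotated
version, which is block diagonal for $V_+\oplus V_-$. By Lemma
\ref{lm:lower} it is enough to prove
$\mathcal J(\mu_\rho)\ge2g(\nu')-2g(\nu/2)$ for extensions with this
property.

The mode $c_0$ is in a pure state, so it is independent of $c_1$ and $E$. In
the basis $c_1,c_0^*$ the $V_+$ block of $M_p$ is therefore
$\operatorname{diag}(pe^{x(p)},p)$, where
\[
pe^{x(p)}:=\inf_Y\|c_1-Y\|_p^2 .
\]
The $V_-$ block at $p$ is the conjugate of the $V_+$ block at $q$. The
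change of basis \eqref{eq:ab} has determinant one, and we find
\begin{gather*}
\mathcal J(\mu_\rho)=\int_0^1\Phi(x(p))\,dp,\\
\begin{split}
\Phi(x)&=\log\big[e^{-x}(\kappa e^x+\kappa-1)((\kappa-1)e^x+\kappa)\big]\\
&=\log\big[\kappa^2+(\kappa-1)^2+2\kappa(\kappa-1)\cosh x\big].
\end{split}
\end{gather*}
The function $\Phi$ is even and convex. Its minimum $2\log(2\kappa-1)$
reproduces the lower bound in \eqref{eq:DP}. We show that $x(p)$ cannot
stay at $0$.

(ii) \emph{A monotonicity property.} Let $\sigma=z^*\mu_\rho z$, where
$R(z)=c_1$. Then $\int t\,d\sigma=\nu$ and $\int(1-t)\,d\sigma=\nu+1$. Thus
$d\pi=(1-t)\,d\sigma/(\nu+1)$ is a probability measure, and
$\int(1-2t)\,d\sigma=1$. Put
\[
h_p(t)=\frac{1-2t}{t+p(1-2t)} .
\]
From the definition of $M^\mu_p$,
\[
1+e^{x(p)}=\int\Big[(1-2t)+\frac{q(1-2t)^2}{t+p(1-2t)}\Big]d\sigma
=(\nu+1)\int h_p\,d\pi .
\]
Let $w(p)=(\nu+1)/(1+e^{x(p)})=(\int h_p\,d\pi)^{-1}$. Then
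$0<w(p)<\nu+1$. Since $\partial_ph_p=-h_p^2$, the Schwarz inequality gives
\[
w'(p)=\frac{\int h_p^2\,d\pi}{(\int h_p\,d\pi)^2}\ge1 .
\]

(iii) \emph{Conclusion.} Let $p<\frac12$. By (ii), $w(q)-w(p)\ge q-p$. Also
\[
x(p)-x(q)=\int_{w(p)}^{w(q)}\Big(\frac1y+\frac1{\nu+1-y}\Big)dy .
\]
The integrand is positive, convex and symmetric about $(\nu+1)/2$. Among
intervals of length at least $q-p$, the integral is therefore smallest on
$[\nu/2+p,\nu/2+q]$. Hence
\[
x(p)-x(q)\ge2x_0(p)\ge0,\qquad x_0(p):=\log\frac{\nu/2+q}{\nu/2+p}.
\]
As $\Phi$ is even and convex,
\[
\Phi(x(p))+\Phi(x(q))\ge2\Phi\Big(\frac{x(p)-x(q)}2\Big)
\ge2\Phi(x_0(p))=\Phi(x_0(p))+\Phi(x_0(q)).
\]
Integrating over $p<\frac12$, we obtain
\[
\mathcal J(\mu_\rho)\ge\int_0^1\Phi(x_0(p))\,dp
=\int_0^1\log\frac{(\nu'+p)(\nu'+q)}{(\nu/2+p)(\nu/2+q)}\,dp
=2g(\nu')-2g(\nu/2).\qedhere
\]
\end{proof}

The squashed entanglement of a channel at input mean photon number at most
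$\bar n$ is the supremum of $\Esq$ over the states obtained by sending one
half of such an input through the channel.

\begin{cor}
\textit{For the pure loss channel of transmissivity $\eta$, this supremum
equals
\[
g\Big(\frac{(1+\eta)\bar n}2\Big)-g\Big(\frac{(1-\eta)\bar n}2\Big).
\]
It is attained by the two-mode squeezed vacuum. In particular no squashing
channel, Gaussian or not, improves the bound of \cite{TGW}.}
\end{cor}
\begin{proof}
The upper bound is proved in \cite{TGW}. Send one half of a two-mode
squeezed vacuum with mean photon number $\bar n$ through the channel. The
output has $\langle a^*a\rangle=\bar n$, $\langle b^*b\rangle=\eta\bar n$
and $\langle ab\rangle=\sqrt{\eta\bar n(\bar n+1)}$. It is
$\rho_{\kappa,\nu}$ with $\nu=(1-\eta)\bar n$ and
$\kappa=(\bar n+1)/(\nu+1)$. Then $\nu'=(1+\eta)\bar n/2$, and Theorem
\ref{thm:loss} applies.
\end{proof}

\end{document}
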